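\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\SU{\mathop{\rm SU}}
\def\U{\mathop{\rm U}}
\def\Sp{\mathop{\rm Sp}}
\def\Spin{\mathop{\rm Spin}}
\def\tr{\mathop{\rm tr}}
\def\C{\mathbb{C}}

\begin{document}
\baselineskip 0.6cm

\begin{titlepage}
\vskip 2cm
\begin{center}
{\large \bf Hybrid Inflation without Defects or Moduli\\ for Every Unified Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
The GUT phase transition can end supersymmetric hybrid inflation without leaving monopoles, cosmic strings or moduli, if the gauge group is SU(5)$\times$U(2) or SU(5)$\times$U(3). We extend this result to all the simple unified groups, and determine the smallest extra gauge factor for each of them. It is U(2) for SU($n$), U(3) for Spin($n$) and Sp($n$), and a full copy of the standard-model group for $E_6$, $E_7$ and $E_8$. In each case there is a renormalizable $R$-symmetric model whose supersymmetric vacua form a single gauge orbit, with no topological walls, strings or monopoles and no massless chiral multiplets. No choice of representations achieves this with a smaller factor. An explicit Spin(10)$\times$U(3) model is presented. Its waterfall breaks the GUT symmetry and $B-L$ together, gives masses to the right-handed neutrinos, and leaves exactly the spectrum of the minimal supersymmetric standard model. We also show that SU(5) is the only one of these groups for which the inflation sector can have the ${\cal N}$ = 2 supersymmetric form.
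\end{abstract}
\end{titlepage}

Inflation was conceived as a consequence of grand unification \cite{Guth}, and hybrid inflation \cite{Linde} has kept this connection alive. In its version with supersymmetry (SUSY) \cite{Copeland,DSS}, a singlet $S$ rolls along a flat direction until some Higgs fields become tachyonic. An $R$ symmetry keeps the superpotential linear in $S$. The observed density perturbation puts the expectation values of the Higgs fields close to $10^{16}$ GeV. It is therefore tempting to identify the final ``waterfall'' with the GUT phase transition.

Two kinds of relics stand in the way. The first is topological defects \cite{Kibble}: a simple group broken to the standard model always has monopoles, and intermediate steps usually add strings \cite{JRS}. The second is light fields. An $R$ symmetry leads to flat directions in SU(5) and SO(10) models \cite{BKS}, and when it is unbroken, a simple unified group necessarily leaves massless charged particles \cite{GW,FRV,HIS,CLRS}. The usual remedy for the first problem is to break the GUT symmetry already during inflation \cite{LP,JKLS,KS}. The waterfall is then no longer the transition at which the unified symmetry is lost, and the second problem remains.

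Watari and Yanagida \cite{WY} observed that both problems are absent in the product-group models based on SU(5)$\times$U(3) and SU(5)$\times$U(2) \cite{IY,IW}. Flipped SU(5) also avoids the defects \cite{flipped}, although hypercharge is not a generator of its simple factor. None of these models puts a whole family in one multiplet. When flipped SU(5) inflation is embedded in SO(10), the larger group is broken beforehand \cite{Ellis}. There is an SO(10)$\times$SO(6) model of unification \cite{HIY}, but its gauge group is semisimple, and hence it has monopoles.

Is the mechanism of \cite{WY}, then, a peculiarity of SU(5)? Let us make the question precise. Let $G_0$ be any of the simply connected groups in the standard chains
\begin{equation}
\begin{array}{c}
\SU(5)\subset\SU(n),\qquad \SU(5)\subset\Sp(5)\subset\Sp(n),\\[2pt]
\SU(5)\subset\Spin(10)\subset\Spin(n),\qquad \Spin(10)\subset E_6\subset E_7\subset E_8 ,
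\end{array}
\label{eq:chains}
\end{equation}
and let $G_{\rm SM}={\rm S}(\U(3)\times\U(2))\subset\SU(5)$. The gauge group is $G=G_0\times K$, where $K$ is compact and connected. We ask for an inflation sector with the following properties, at tree level in global SUSY.
\begin{enumerate}
\item It has finitely many chiral multiplets, and the superpotential
\begin{equation}
W=\kappa S\,\bigl(Q(\Psi)-\zeta\bigr)+\Phi\cdot f(\Psi,Y).
\label{eq:W}
\end{equation}
The fields $S,\Phi$ have $R$ charge 2, and $\Psi,Y$ have $R$ charge 0. Each of them is in a real, possibly reducible, representation of $G$, so that there is no gauge anomaly. In a real basis $Q=\frac12\Psi\cdot\Psi$. The covariant polynomial $f$ has no constant term and no term linear in $\Psi$, and $\kappa,\zeta>0$.
\item Its supersymmetric vacua form a single orbit $G/H$, on which $S=\Phi=0$. The projection of $H$ to $G_0$ has image $G_{\rm SM}$ and a finite kernel.
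\item $\pi_1(G/H)=\pi_2(G/H)=0$.
\item Every chiral multiplet is massive or is eaten by a vector multiplet.
\end{enumerate}
The condition 2 excludes domain walls, the condition 3 strings and monopoles, and the condition 4 moduli and light exotics. The condition 1 provides an inflationary valley with the whole of $G$ unbroken. Indeed, the potential around $\Psi=Y=\Phi=0$ is, to second order,
\begin{equation}
V=\kappa^2\zeta^2+\kappa^2\bigl(|S|^2|\Psi|^2-\zeta\,{\rm Re}\,\Psi\cdot\Psi\bigr)+V_2(Y,\Phi),
\label{eq:valley}
\end{equation}
where $V_2\geq0$ consists of supersymmetric mass terms independent of $S$. The real part of $\Psi$ becomes tachyonic at $|S|^2=\zeta$, as in the minimal model.

The result of this article is the following. {\it For every $G_0$ in (\ref{eq:chains}) there is a renormalizable model satisfying the conditions 1--4, with $H\simeq G_{\rm SM}$ and with $K$ given by}
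\begin{equation}
\begin{array}{c|c|c}
G_0 & K & G/H\\ \hline
\SU(n) & \U(2) & G_0/\SU(3)\\
\Spin(n),\ \Sp(n) & \U(3) & G_0/\SU(2)\\
E_6,\ E_7,\ E_8 & {\rm S}(\U(3)\times\U(2)) & G_0
\end{array}
\label{eq:table}
\end{equation}
{\it Conversely, in any model satisfying the conditions 1--4, renormalizable or not, the Lie algebra of $K$ contains that of the group listed in (\ref{eq:table}).} We begin with an explicit Spin(10) model, then give the general construction, and then prove the converse.

One observation is used repeatedly. Let $F=(Q-\zeta,f)$. Suppose that the zero set of $F$ is a single orbit $X=G_\C x$ of the complexified gauge group, that $x$ is real, and that the Jacobian $dF$ is surjective at $x$. The F-term conditions of $\Psi$ and $Y$ then force $S=\Phi=0$. The point $x$ is D-flat, because the generators are antisymmetric in a real basis. By the Kempf--Ness theorem \cite{KN}, a complex orbit through a D-flat point is closed, and its D-flat points form one orbit of $G$. Thus, the vacua form $G/H$, where $H$ is the stabilizer of $x$. The mass matrix $dF$ pairs all the fields of $R$ charge 2 with the directions transverse to $X$, and the directions tangent to $X$ are eaten. The conditions 2 and 4 therefore follow once $H$ is identified.

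Let us take $G=\Spin(10)\times\U(3)$. The waterfall fields are $\Psi^\alpha({\bf 10},{\bf 3})$, $\bar\Psi_\alpha({\bf 10},\bar{\bf 3})$, $\chi({\bf 16},{\bf 1})$ and $\bar\chi(\overline{\bf 16},{\bf 1})$. The bifundamentals are the counterparts of the hyperquarks of \cite{HIY}. There are four more fields of $R$ charge 0, which play the role of $Y$ in (\ref{eq:W}). Two of them, $Z$ and $\bar Z$, are gauge singlets. The other two, $\Delta$ and $\bar\Delta$, transform as the determinant of U(3) and its inverse.

We write $\hat u$ for the gamma matrix of a vector $u$, normalized by $\{\hat u,\hat u'\}=u\cdot u'$, and define operators on spinors,
\begin{equation}
\begin{array}{ll}
N=\hat\Psi^\alpha\hat{\bar\Psi}_\alpha,\qquad &
B=\frac16\epsilon_{\alpha\beta\gamma}\hat\Psi^\alpha\hat\Psi^\beta\hat\Psi^\gamma,\\[4pt]
\bar N=\hat{\bar\Psi}_\alpha\hat\Psi^\alpha, &
\bar B=\frac16\epsilon^{\alpha\beta\gamma}\hat{\bar\Psi}_\alpha\hat{\bar\Psi}_\beta\hat{\bar\Psi}_\gamma .
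\end{array}
\end{equation}
The superpotential is
\begin{eqnarray}
W&=&\kappa S\bigl(\Psi^\alpha\!\cdot\bar\Psi_\alpha+\bar\chi\chi-\zeta\bigr)
+\Phi^\beta_{\ \alpha}\bigl(\lambda\,\Psi^\alpha\!\cdot\bar\Psi_\beta-\lambda'\delta^\alpha_\beta\,\bar\chi\chi\bigr)\nonumber\\
&&+\,\lambda''\bigl(\Sigma_{\alpha\beta}\Psi^\alpha\!\cdot\Psi^\beta+\bar\Sigma^{\alpha\beta}\bar\Psi_\alpha\!\cdot\bar\Psi_\beta\bigr)\nonumber\\
&&+\,\bar C\bigl[N\chi+\bar B(ZB\chi+\Delta\bar\chi)\bigr]
+C\bigl[\bar N\bar\chi+B(\bar Z\bar B\bar\chi+\bar\Delta\chi)\bigr].
\label{eq:so10}
\end{eqnarray}
The fields of $R$ charge 2 are $S$, a $3\times3$ matrix $\Phi$, symmetric matrices $\Sigma,\bar\Sigma$, and spinors $C({\bf 16})$, $\bar C(\overline{\bf 16})$. The couplings $\lambda,\lambda',\lambda''$ are positive. The last line is written in units of a mass $M$; it will be obtained from renormalizable couplings below. It is a variant of the Barr--Raby mechanism \cite{BR} for aligning a spinor with the $B-L$ direction. A sliding singlet multiplying $\chi$ directly would allow any eigenvalue of $N$, and hence several disconnected vacua. The factors $B$ and $\bar B$ select one eigenvalue.

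We now find all the vacua. The first two lines of (\ref{eq:so10}) give
\begin{equation}
\Psi^\alpha\!\cdot\bar\Psi_\beta=v^2\delta^\alpha_\beta,\qquad
\Psi^\alpha\!\cdot\Psi^\beta=\bar\Psi_\alpha\!\cdot\bar\Psi_\beta=0,\qquad
\bar\chi\chi=w^2,
\label{eq:gram}
\end{equation}
with $v^2=\lambda'\zeta/(\lambda+3\lambda')$ and $w^2=\lambda\zeta/(\lambda+3\lambda')$. The six vectors have a fixed non-degenerate Gram matrix. By Witt's theorem, $\Spin(10,\C)$ acts transitively on such frames, with the stabilizer $\Spin(4,\C)={\rm SL}(2)_L\times{\rm SL}(2)_R$.

The matrices $\hat\Psi^\alpha/v$ and $\hat{\bar\Psi}_\alpha/v$ are creation and annihilation operators of three fermions, and $N/v^2=3-\bar N/v^2$ is the occupation number. The empty states in the ${\bf 16}$ form a Weyl spinor $E$ of Spin(4), which we take to be the doublet of ${\rm SL}(2)_R$. The completely filled states in the $\overline{\bf 16}$ form its dual $\bar E$. The operator $B$ maps $E$ isomorphically onto $\bar E$ and annihilates the other levels. Likewise, $\bar B$ maps $\bar E$ onto $E$ and annihilates the other levels.

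Consider the F-term of $\bar C$. The term $N\chi$ lies in the levels 1, 2 and 3, while the image of $\bar B$ lies in the level 0. They have to vanish separately, and hence $\chi\in E$. Similarly, $\bar\chi\in\bar E$. Since $\bar B$ is injective on $\bar E$, what remains is
\begin{equation}
ZB\chi+\Delta\bar\chi=0 .
\end{equation}
Contract this equation with $\chi$. The first term drops out, because a single doublet has no ${\rm SL}(2)_R$-invariant quadratic form. Thus, $\Delta w^2=0$, and then $Z=0$. In the same way $\bar\Delta=\bar Z=0$. Finally, ${\rm SL}(2)_R$ acts simply transitively on the pairs $(\chi,\bar\chi)\in E\times\bar E$ with $\bar\chi\chi=w^2$. The zero set of $F$ is therefore the single orbit
\begin{equation}
X=\Spin(10,\C)/{\rm SL}(2)_L,\qquad \dim X=42 .
\end{equation}

The linearized equations are solved by the same steps. The variation of the frame is an infinitesimal rotation, and can be removed. Then $\delta\chi\in E$ and $\delta\bar\chi\in\bar E$, the variations of $Z,\bar Z,\Delta,\bar\Delta$ vanish, and $\delta(\bar\chi\chi)=0$. The kernel of $dF$ is thus 42-dimensional. There are $60+32+4=96$ fields of $R$ charge 0 and $1+9+12+32=54$ equations. Since $96-42=54$, the Jacobian is surjective.

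The orbit contains real points, $\bar\Psi=\Psi^*$ and $\bar\chi=\chi^*$. The spinor $\chi$ is annihilated by the three $\hat{\bar\Psi}_\alpha$ and, being a Weyl spinor of Spin(4), by two more null vectors. It is a pure spinor, and its stabilizer in Spin(10) is SU(5). An element of this SU(5) can be compensated by an element of U(3) precisely when it preserves the span of the $\bar\Psi_\alpha$, and the compensating element is unique. Therefore
\begin{equation}
H\simeq G_{\rm SM},\qquad G/H=\Spin(10)/\SU(2)_L .
\end{equation}
Both Spin(10) and SU(2) are connected and simply connected, and $\pi_2$ of a Lie group vanishes. The homotopy sequence gives $\pi_1(G/H)=\pi_2(G/H)=0$. All the conditions 1--4 are satisfied.

It is easy to complete this sector to a unified theory. Introduce three families $\psi_i({\bf 16},{\bf 1})$ of $R$ charge 1, a Higgs field $h({\bf 10},{\bf 1})$ of $R$ charge 0, and U(3) triplets $T,\bar T$ of $R$ charge 2, with
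\begin{equation}
W\supset T_\alpha\,\Psi^\alpha\!\cdot h+\bar T^\alpha\,\bar\Psi_\alpha\!\cdot h
+y_{ij}\,\psi_i\hat h\psi_j+\frac{y'_{ij}}{M}(\bar\chi\psi_i)(\bar\chi\psi_j).
\end{equation}
The six coloured components of $h$ pair with $T$ and $\bar T$, as in \cite{HIY,IY}. The two doublets have no partners. The right-handed neutrinos acquire masses of the order of $y'w^2/M$, and the massless spectrum is that of the minimal supersymmetric standard model. The $R$ symmetry forbids the $\mu$ term and the dimension-four and dimension-five proton-decay operators. Matter parity comes from the $R$ symmetry rather than from the centre of Spin(10), which is why there are no ${\bf Z}_2$ strings.

One might worry that the waterfall is trapped before the spinor is aligned. There is no false minimum in the space spanned by the tachyons, where $\bar\Psi=\Psi^*$, $\bar\chi=\chi^*$ and all the other fields vanish. The D-terms are zero in this space, and $N$ is a non-negative Hermitian matrix. The direction of $\chi$ enters only through $|N\chi|^2$, whose local minima on a sphere are the eigenvectors with the lowest eigenvalue $\nu$. With $A^\alpha_{\ \beta}=\Psi^\alpha\!\cdot\bar\Psi_\beta$, $P^{\alpha\beta}=\Psi^\alpha\!\cdot\Psi^\beta$ and $t=|\chi|^2$, the potential becomes
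\begin{equation}
V=\kappa^2(\tr A+t-\zeta)^2+|\lambda A-\lambda't\,{\bf 1}|^2+2\lambda''^2|P|^2+2t\nu^2 .
\label{eq:real}
\end{equation}
The pair $(A,P)$ is a linear parametrization of the Gram matrix $\Gamma\geq0$ of the six real vectors $\sqrt2\,{\rm Re}\,\Psi^\alpha$, $\sqrt2\,{\rm Im}\,\Psi^\alpha$. Any path of such matrices lifts to a path of $\Psi$ by the polar decomposition.

Bringing the two-form $i\Psi^\alpha\wedge\bar\Psi_\alpha$ to its normal form, one finds
$\nu=\frac14\tr\Gamma-\frac12(s_1+s_2+s_3)$, where $s_j$ are the symplectic eigenvalues of $\Gamma$. It is known that $2\sum_js_j$ is the infimum of $\tr L^T\Gamma L$ over real symplectic matrices $L$ \cite{BJ}. Hence $\nu$ is a convex function of $\Gamma$. It vanishes at $P=0$, where the $\hat{\bar\Psi}_\alpha$ have a common kernel. The segment from $(A,P)$ to $(A,0)$ stays in the cone $\Gamma\geq0$, since $(A,-P)$ is obtained from $i\Psi$. Thus, $V$ decreases strictly along this segment, and a local minimum must have $P=0$. There (\ref{eq:real}) is convex in $(A,t)$, and its only local minimum is the vacuum.

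Let us now turn to general $G_0$. We prove the following statement. {\it Let $H$ be a proper closed subgroup of a compact connected group $G$. Suppose that there are real representations $U_+$ and $U_-$ of $G$ such that
\begin{equation}
\mathfrak h\oplus U_-\simeq U_+
\label{eq:crit}
\end{equation}
as representations of $H$. Then there is a renormalizable model of the form (\ref{eq:W}) whose vacua form exactly $G/H$, and which has no massless chiral multiplet.}\footnote{A condition of the type (\ref{eq:crit}) appears in the study of stably parallelizable homogeneous spaces \cite{SW}. We use the same symbol for a real representation and its complexification.}

By the Mostow--Palais theorem \cite{MP}, there is a real representation ${\cal V}_0$ of $G$ with a vector $x$ whose stabilizer is $H$. Let $\Psi$ take values in
\begin{equation}
{\cal V}={\cal V}_0\oplus\mathfrak g\oplus U_-\oplus{\bf 1},
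\end{equation}
and normalize $x$ by $Q(x)=\zeta$. The orbit $X=G_\C x$ is a smooth closed subvariety of the quadric $Q=\zeta$. As a representation of $H$, its normal space at $x$ within the quadric is
\begin{equation}
({\cal V}-{\bf 1})-(\mathfrak g-\mathfrak h)={\cal V}_0+U_+\equiv{\cal U}.
\label{eq:normal}
\end{equation}
The point is that ${\cal U}$ is a representation of the whole group $G$.

Let $I$ be the ideal of $X$ in the ring of polynomial functions on the quadric. The quotient $I/I^2$ is the space of sections of the conormal bundle of $X$. Transporting the isomorphism (\ref{eq:normal}) over the orbit, we obtain an invariant element of $(I/I^2)\otimes{\cal U}$. It lifts to an invariant element of $I\otimes{\cal U}$, and further to a covariant polynomial $f_0:{\cal V}\to{\cal U}$, because representations of $G$ are completely reducible. By construction, $f_0$ vanishes on $X$, and its derivative is an isomorphism on the normal space. Thus, the solution set of $Q=\zeta$, $f_0=0$ is a disjoint union of $X$ and another closed invariant set $X'$.

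The set $X'$, if it is not empty, would give unwanted vacua and domain walls. We remove it by the Rabinowitsch trick. Disjoint closed invariant sets are separated by invariant polynomials \cite{GIT}, and hence there is an invariant $\sigma(\Psi)$ equal to 0 on $X$ and to $-1$ on $X'$. We may assume that $f_0$ and $\sigma$ have no constant or linear terms, by multiplying them by $Q/\zeta$. Add a singlet $\tau$ of $R$ charge 0, and take
\begin{equation}
W=\kappa S(Q-\zeta)+\Phi_0\cdot f_0(\Psi)+\Phi_1\bigl[(1+\tau)(1+\sigma(\Psi))-1\bigr].
\label{eq:general}
\end{equation}
The F-term of $\Phi_1$ cannot vanish on $X'$. On $X$ it sets $\tau=0$, and has a unit derivative with respect to $\tau$. The zero set of $F$ is now exactly $X$, and $dF$ is surjective.

It remains to lower the degree. Denote all the fields of $R$ charge 0 collectively by $Y_1$, and let $k_{\rm max}$ be the highest degree in which they appear. For $k=2,\ldots,k_{\rm max}$, introduce $Y_k$ in the $k$-th tensor power of their representation, together with a partner $\Phi_k$ of $R$ charge 2, and add
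\begin{equation}
\sum_{k=2}^{k_{\rm max}}\Phi_k\cdot(Y_k-Y_{k-1}\otimes Y_1)
\label{eq:ren}
\end{equation}
to the superpotential. Every term of degree $k\geq3$ in $f$ is then replaced by the corresponding linear function of $Y_k$. The result is at most cubic and satisfies the condition 1. The new equations determine the $Y_k$ one after another with a unit Jacobian, and their solution at $x$ is real. Thus, the observation made before (\ref{eq:so10}) applies, and the statement is proved. The same step makes (\ref{eq:so10}) renormalizable.

We have to verify (\ref{eq:crit}) for the entries of (\ref{eq:table}). Write ${\bf 5}=c+d$, where $c$ is the colour triplet and $d$ the weak doublet, so that $\mathfrak h=c\bar c+d\bar d-{\bf 1}$. We take $H$ to be the graph in $G_0\times K$ of the obvious surjection $G_{\rm SM}\to K$.

For $\SU(n)\times\U(2)$, the defining representation of $G_0$ is $r=c+e$, where $e=d+{\rm singlets}$ is a representation of $K$. Hence
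\begin{equation}
\mathfrak h=(r\bar r+e\bar e+d\bar d)-(r\bar e+\bar re+{\bf 1}).
\end{equation}
For $\Spin(n)\times\U(3)$ and $\Sp(n)\times\U(3)$, the vector or defining representation is $r=d+\bar d+e$, where now $e=c+\bar c+{\rm singlets}$. We have $\Lambda^2(d+\bar d)=d\bar d+\det c+\det\bar c$, and also $\Lambda^2(r-e)=\Lambda^2r-re+{\rm Sym}^2e$. Hence
\begin{equation}
\mathfrak h=(c\bar c+\Lambda^2r+{\rm Sym}^2e)-(re+\det c+\det\bar c+{\bf 1}).
\end{equation}
All the brackets are real representations; for Sp($n$), $e$ has an even number of singlets, so that $re$ is the sum of a representation and its conjugate. For the exceptional groups we simply take $U_+=\mathfrak k$ and $U_-=0$.

In each case $G_0$ acts transitively on $G/H$. The stabilizer is the kernel of $G_{\rm SM}\to K$, which is SU(3), SU(2) or trivial. The condition 3 follows as it did for Spin(10). This completes the construction.

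Let us next show that $K$ cannot be made smaller. The absence of monopoles requires $\pi_1(H)\to\pi_1(G)=\pi_1(K)$ to be injective. Since $\pi_1(H)$ is infinite, $K$ has a central U(1), as noted in \cite{WY}. By the condition 2, $\mathfrak h$ is the graph of a homomorphism $\rho:\mathfrak g_{\rm SM}\to\mathfrak k$. It is therefore sufficient to prove the following.
\begin{itemize}
\item[(a)] For any $G_0$, $\rho$ is non-trivial on $\mathfrak{su}(3)$ or on $\mathfrak{su}(2)$.
\item[(b)] If $G_0$ contains Spin(10) or Sp(5) as in (\ref{eq:chains}), $\rho$ is non-trivial on $\mathfrak{su}(3)$.
\item[(c)] If $G_0$ contains $E_6$ as in (\ref{eq:chains}), $\rho$ is non-trivial on $\mathfrak{su}(2)$ as well.
\end{itemize}
We prove these under weaker assumptions than the condition 4. Among the multiplets of $R$ charge 0 or 2, we allow any number of singlets and one pair of Higgs doublets $d,\bar d$ to remain massless. Fields of other $R$ charges may be present, and the unbroken $R$ symmetry, which commutes with $G$, may be ${\bf Z}_p$ with any $p\geq3$.

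The starting point is the index argument of \cite{GW,FRV,CLRS}. Fermions in multiplets of $R$ charge 0 can have mass terms only with gauginos and with fermions in multiplets of $R$ charge 2, and vice versa. Subtract the character of the former set from the conjugate character of the latter. The difference is a combination of characters of $G$. On $H$, only the massless fermions contribute to it. Parametrize the torus of SU(5) by the eigenvalues $e^{ia_1},e^{ia_2},e^{ia_3},e^{ib_1},e^{ib_2}$, with $\sum a_i+\sum b_j=0$. Taking the real part and dropping a constant, we find that
\begin{equation}
{\cal I}=2\sum_{i<j}\cos(a_i-a_j)+2\cos(b_1-b_2)+2m(\cos b_1+\cos b_2)
\label{eq:index}
\end{equation}
has to be of the form
\begin{equation}
{\cal I}=\sum_\ell \phi_\ell(a,b)\,\phi'_\ell\bigl(\rho(a,b)\bigr).
\label{eq:product}
\end{equation}
Here $m$ is the contribution of the doublets, and $|m|\leq1$. The sum is finite, the $\phi_\ell$ are smooth class functions of $G_0$, and the $\phi'_\ell$ are smooth functions on $\mathfrak k$.

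The no-go theorem of \cite{CLRS} uses a Weyl transformation that preserves the torus of $H$ and takes an unbroken root to a broken one. This does not help for Spin(10)$\times$U(2) or $E_6\times$U(3), because $K$ distinguishes the $a_i$ from the $b_j$. We use instead the local behaviour of (\ref{eq:product}) at special elements. The Taylor expansion of a class function at $g\in G_0$ is invariant under the centralizer of $g$.

Suppose that (a) is false. Then $\phi'_\ell$ depends only on $b_1+b_2$. Expand around a central element of SU(5), setting
\begin{equation}
a_i=\theta+\alpha_i,\qquad (b_1,b_2)=(\theta+\beta,\,-4\theta-\beta),\qquad \sum\alpha_i=0,\quad e^{5i\theta}=1 .
\end{equation}
The $\phi'_\ell$ are constant on this slice. The quadratic part of each $\phi_\ell$ is proportional to $\sum\alpha_i^2+2\beta^2$, by SU(5) invariance. That of (\ref{eq:index}) is
\begin{equation}
-3\sum\alpha_i^2-(4+2m\cos\theta)\beta^2 .
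\end{equation}
Thus, $m\cos\theta=1$, which cannot hold for both $\theta=0$ and $\theta=2\pi/5$.\footnote{The condition at $\theta=0$ is the anomaly matching used in \cite{HIS}.}

Suppose that (b) is false. Then $\phi'_\ell$ depends only on $b_1$ and $b_2$. We expand around ${\rm diag}(1,1,-1,1,-1)$, setting
\begin{equation}
a_{1,2}=-\frac{\alpha+\beta}{2}\pm\gamma,\qquad a_3=\pi+\alpha,\qquad (b_1,b_2)=(\beta,-\pi).
\end{equation}
The five angles are orthonormal coordinates on the torus of Spin(10) or Sp(5). The roots trivial on this element include a $D_3$ system in $(a_1,a_2,b_1)$ and a $D_2$ system in $(a_3,b_2)$. Invariance under their reflections forbids linear terms, and gives
\begin{equation}
\phi_\ell=c_\ell+c'_\ell\Bigl[\frac{(\alpha+\beta)^2}{2}+2\gamma^2+\beta^2\Bigr]+c''_\ell\,\alpha^2+\cdots .
\end{equation}
The coefficient of $\gamma^2$ is twice that of $\alpha\beta$. This remains true after multiplication by any function of $\beta$, and hence it is true of (\ref{eq:product}). However, (\ref{eq:index}) is
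\begin{equation}
{\cal I}=-2\gamma^2+\frac12(3\alpha+\beta)^2+(\mbox{a function of }\beta)+\cdots ,
\end{equation}
where the two coefficients are $-2$ and $3$. This is a contradiction.

Suppose that (c) is false. Then $\phi'_\ell$ depends only on the $a_i$. Consider the line
\begin{equation}
a=\Bigl(\frac{2\pi}3,\frac{2\pi}3,0\Bigr),\qquad b=\Bigl(-\frac{4\pi}3+\beta,\,-\beta\Bigr).
\end{equation}
The element at $\beta=0$ is in the centre of the SU(3) acting on the first, second and fourth entries. This SU(3) is a factor of a subgroup $\SU(3)^3/{\bf Z}_3$ of $E_6$, and hence the element commutes with that whole subgroup. The adjoint representation of $E_6$ contains no singlet of $\SU(3)^3$. Thus, every class function is stationary at this element, and the derivative of (\ref{eq:product}) with respect to $\beta$ vanishes there. The derivative of (\ref{eq:index}) is $-\sqrt3\,(2+m)\neq0$. This proves (c), and completes the proof of the result.

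There is one respect in which SU(5) is special. The inflation sector of \cite{WY} has the ${\cal N}$ = 2 supersymmetric form. The waterfall fields are in a representation of $G$ with an invariant symplectic form $\omega$, and $F$ is the holomorphic moment map $\mu_K$ of $K$, up to coupling constants and a constant term. {\it In this case, the conditions 2 and 4 imply $G_0=\SU(5)$.}

To see this, let $x$ be a vacuum. The kernel of $d\mu_K$ is the $\omega$-orthogonal complement of $\mathfrak k_\C x$, and it equals $\mathfrak g_\C x$ by the condition 4. Thus, for $\xi\in\mathfrak g_{0,\C}$, the vector $\xi x$ is $\omega$-orthogonal to $\mathfrak g_\C x$ if and only if it lies in $\mathfrak k_\C x$, that is, if and only if $\xi\in\mathfrak g_{{\rm SM},\C}$. On the other hand, $\omega(\xi x,\eta x)=\langle\mu_0,[\xi,\eta]\rangle$ for $\eta\in\mathfrak g_\C$, where $\mu_0$ is the moment map of $G_0$ at $x$. It follows that $\mathfrak g_{{\rm SM},\C}$ is the centralizer of $\mu_0$. Since $\mu_0$ lies in the centre of its own centralizer, it is a multiple of the hypercharge. Its centralizer then contains a Cartan subalgebra of $\mathfrak g_0$, and hence $G_0$ has rank four.

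Finally, we comment on the slow-roll stage and on the limits of the analysis. The spectrum (\ref{eq:valley}) gives the familiar one-loop potential \cite{DSS},
\begin{equation}
V\simeq\kappa^2\zeta^2\Bigl(1+\frac{n_\Psi\kappa^2}{8\pi^2}\ln\frac{|S|}{\sqrt\zeta}\Bigr),\qquad |S|^2\gg\zeta,
\end{equation}
where $2n_\Psi$ is the number of waterfall fields. As long as the logarithm dominates the slope, the amplitude of the curvature perturbation is $A_s\simeq4N_e\zeta^2/(3n_\Psi M_{\rm pl}^4)$. The model (\ref{eq:so10}) has $n_\Psi=46$, and $A_s\simeq2.1\times10^{-9}$ with $N_e=55$ e-folds gives the estimate $\sqrt\zeta\simeq1.5\times10^{16}$ GeV. The coupling $\kappa$ is not tied to a gauge coupling. It may be small while the couplings of $K$ are large, as they must be for approximate gauge-coupling unification \cite{IY}.

We have not addressed the $\eta$-problem. The spectral index, and the masses of the fields that are flat along the valley, depend on the K\"ahler potential as in other F-term models \cite{BKSh}. Threshold corrections have not been calculated, and our superpotentials are not the most general ones allowed by the symmetries. Defects have been understood in the topological sense, as in \cite{WY}; non-topological strings \cite{AV} are a separate question. False minima have been excluded only in the space of the tachyons of (\ref{eq:so10}). In particular, the potentials may approach zero at infinite field values, and the general construction (\ref{eq:general}) is a proof of existence that makes no attempt to keep the representations small.

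\end{document}
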